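\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\HH}{{\bf H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem*{problem}{\bf Problem}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}
\begin{document}

\title[Deformations in the large of solvmanifolds]
{Deformations in the large of complex solvmanifolds and of torus bundles over the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small deformation of a complex solvmanifold need not be homogeneous, and its
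universal covering need not be Stein. We determine what happens under arbitrary
deformations when the group is $\C\ltimes_A\C^m$ with $A$ invertible. This includes all
three-dimensional complex solvmanifolds of non-nilpotent type. Every deformation in
the large is either a holomorphic family of tori over an elliptic curve, covered by
$\C^{m+1}$, or an affine manifold covered by the product of $\C^{m-1}$ and the universal
covering of $\C^2\setminus\R^2$. Both kinds always occur. More generally, on a torus
bundle over the two-torus whose monodromy has no weight of finite order, the complex
structures invariant under translations of the fibers fill whole connected components
of the space of complex structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold, and let ${\mathcal C}(M)$ be the space of all complex
structures on $M$ with the $C^\infty$ topology. A {\em deformation in the large} of
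$(M,J)$ is a manifold biholomorphic to $(M,J')$ for some $J'$ in the connected
component of $J$. This includes everything that can be reached from $(M,J)$ by a
finite chain of holomorphic or differentiable families. A {\em complex solvmanifold}
is a compact quotient $\Gamma\backslash G$ of a simply connected complex solvable Lie
group by a lattice. A complex structure on $\Gamma\backslash G$ is {\em left-invariant}
if its lift to $G$ is preserved by the left translations.

In dimension three the group $G$ is abelian, the Heisenberg group, or the non-nilpotent
group $\C\ltimes\C^2$. Its lattices are described in Hasegawa's paper \cite{H}. The
non-nilpotent quotients are of type (3a) or (3b), according as $h^{0,1}$ is $1$ or $3$.
Those of type (3b) show the following phenomenon.

\begin{theorem}[Kodaira, Nakamura \cite{N}]
There is a three-dimensional complex solvmanifold with arbitrarily small deformations
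whose universal coverings are not Stein.
\end{theorem}

Starting from this example, Hasegawa \cite{H} studied how far left-invariance and the
universal covering survive deformation. His conjectures for nilpotent groups have now
been proved (\cite{HRSTW}, \cite{HST}, \cite{R2}). Deformations in the large are known
for tori by Catanese \cite{C}, and for many nilmanifolds by Rollenske \cite{R1}. The
non-nilpotent case is different. Let $\K$ be the universal covering of
$\C^2\setminus\R^2$, which is not Stein. Kanda \cite{K} found a left-invariant structure
on $\C\ltimes\C^2$ biholomorphic to $\C\times\K$. This disproves the conjecture of \cite{H}
for solvable groups, and also the assertion made there that all left-invariant
structures on this group give $\C^3$. The deformations of non-nilpotent complex
solvmanifolds have been studied locally or in particular families (\cite{N}, \cite{AK}).
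To our knowledge, no description of all their deformations in the large has been given.

In this paper we give such a description, in every dimension, for the groups
$G=\C\ltimes_A\C^m$ with $A$ invertible. The quotient $\Gamma\backslash G$ is a torus
bundle over the two-torus. The property that survives deformation is invariance under
the translations of the fibers, which we call {\em translation invariance}. Let $M$ be
any $T^{2m}$-bundle over $T^2$ whose monodromy has no weight of finite order. We prove
the following.
\begin{enumerate}
\item The translation invariant structures form an open and closed subset of
${\mathcal C}(M)$ (Theorem \ref{clopen}).
\item Each of them is a holomorphic family of tori over an elliptic curve, or a tube
over a flat affine two-torus (Theorem \ref{class}).
\item Every deformation in the large of $\Gamma\backslash(\C\ltimes_A\C^m)$ is covered by
$\C^{m+1}$ or by $\C^{m-1}\times\K$. Both cases occur for every lattice, in particular
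for type (3a) (Theorem \ref{main}).
\item Products of two Inoue surfaces of type $S^0$, and Oeljeklaus--Toma manifolds of
simple type with two real places, are rigid in the large (Theorem \ref{rigid}).
\end{enumerate}

The main difficulty is closedness in (1). The fibers of an affine structure are not
complex submanifolds, and its developing map can diverge while the complex structure
converges. Indeed this happens in Theorem 1. We bound the vector fields that generate
the translations instead. When the limit has no closed holomorphic $1$-form, the bound
comes from a result on flat bundles (Section 5). That result is in the spirit of
Dumitrescu's work on the local homogeneity of holomorphic geometric structures \cite{D},
and the dimension count in it is Siegel's. Our treatment of limits of tori follows
\cite{C}, and the use of Kuranishi's iteration on invariant forms follows \cite{R2}.

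The following questions are not answered here.

\begin{problem}
Describe the deformations in the large of the remaining non-nilpotent complex
solvmanifolds. Is every complex structure on the manifolds $M$ above translation
invariant?
\end{problem}

\section{Preliminaries}

Let $1\to\Delta\to\Gamma\to\Z^2\to1$ be an extension with $\Delta\cong\Z^{2m}$, $m\ge1$.
Put $V=\Delta\otimes\R$, $T=V/\Delta$ and $n=m+1$. Conjugation defines the
{\em monodromy} of $\Z^2$ on $V$. Its {\em weights} are the characters
$\Z^2\to\C^*$ that occur in $V_\C$. Throughout we assume
\begin{equation}\tag{H}
\text{no weight has finite order.}
\end{equation}
Then $H^*(\Z^2,U)=0$ for every subquotient $U$ of $V_\C$ or of its dual. Hence $\Gamma$
has an affine action $\rho$ on $V$ whose linear part is the monodromy and which extends
the translation action of $\Delta$. We put
$$M=\Gamma\backslash(\R^2\times V),\qquad \widetilde M=\R^2\times V,\qquad
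\widehat M=\Delta\backslash\widetilde M=\R^2\times T,$$
where $\Gamma$ acts on $\R^2$ through $\Z^2$. We have $b_1(M)=2$, and $\Delta$ is the
kernel of $\Gamma\to H_1(M,\R)$. The same holds when $\Z^2$ is replaced by a subgroup of
finite index. For $X=(M,J)$ we write $\widetilde X$ and $\widehat X$ for the two coverings.

We call $X$ {\em translation invariant} if the action of $\Delta$ on $\widetilde X$ extends
to an action of $V$ by biholomorphisms which $\Gamma$ normalizes according to the
monodromy. This need not be the standard action on $\R^2\times V$, and the condition
depends only on the biholomorphism class of $X$.

Given such an action, $T$ acts on $\widehat X$. An orbit map $T\to T/T_p\to\widehat X$
induces an isomorphism of fundamental groups, so the stabilizer $T_p$ is trivial. Thus
$\widetilde B=\widehat X/T$ is a simply connected surface, $B=\widetilde B/\Z^2$ is a torus,
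and we have a smooth fiber bundle $\pi:X\to B$. For $v\in V$ let $\hat v$ be the vector
field on $\widetilde X$ generated by $v$. Extend $v\mapsto\hat v$ complex linearly to
$V_\C$, and let $\zeta(v)$ be the $(1,0)$-part of $\hat v$. The $\zeta(v)$ are commuting
holomorphic vector fields. We regard $\zeta$ as one equivariant holomorphic vector field
with values in $V_\C^*$.

On any compact connected complex manifold, a closed holomorphic $1$-form with real
periods vanishes, by the maximum principle. So the closed holomorphic $1$-forms and
their conjugates inject together into $H^1(\,\cdot\,,\C)$.

The next lemma holds on any compact manifold $M$. The norm $\|\cdot\|$ is the maximum
over a fixed compact domain of $\widetilde M$ whose translates cover $\widetilde M$.

\begin{lemma}\label{compact}
Let $J_k\to J$, and let $\sigma_k\to\sigma$ be representations of $\pi_1(M)$ on a
finite-dimensional complex vector space. Consider $J_k$-holomorphic,
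$\sigma_k$-equivariant tensor fields of a fixed type on $\widetilde M$ with values in this
space. A bounded sequence of such fields has a subsequence converging, with all
derivatives on compact sets, to a $J$-holomorphic $\sigma$-equivariant field. A sequence
of $N$-dimensional spaces of such fields has a subsequence converging to an
$N$-dimensional space.
\end{lemma}

\begin{proof}
Equivariance gives bounds on every compact set, and the interior estimates for
$\db_{J_k}$ are uniform in $k$. This proves the first assertion. It follows that
$\|\cdot\|$ is uniformly equivalent to the $L^2$ norm on the same domain. The second
assertion follows by taking orthonormal bases.
\end{proof}

The lemma also applies to maps $D$ that are equivariant for affine actions, by
considering $(1,D)$.

\section{Translation invariant complex structures}

We write $\HH$ for the upper half-plane.

\begin{theorem}\label{class}
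A translation invariant $X$ is of one of the following two types.

{\rm (E)} {\em Elliptic type.} The base $B$ is an elliptic curve, $\pi$ is a holomorphic
submersion whose fibers are complex tori, and $\widetilde X\cong\C^{m+1}$.

{\rm (A)} {\em Affine type.} There are a monodromy invariant subspace $W\subset V_\C$ of
dimension $m-1$ with $W\cap\overline W=0$, and a $\rho$-equivariant local biholomorphism
$D:\widetilde X\to E=V_\C/W$ with $dD(\zeta(v))=v \bmod W$. Let $Q$ be the plane
$V/(V\cap(W+\overline W))$. Then $\im D$ induces a local diffeomorphism
$y:\widetilde B\to Q$, and
\begin{equation}\label{tube}
\widetilde X\cong\{(b,z)\in\widetilde B\times E\mid \im z=y(b)\}.
\end{equation}
The monodromy does not preserve area on $Q$. Moreover, one of the following holds:
\begin{enumerate}
\item[(A1)] $y$ is the universal covering of $Q\setminus\{0\}$, and
$\widetilde X\cong\C^{m-1}\times\K$;
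\item[(A2)] $y$ is a diffeomorphism onto a half-plane or a quadrant bounded by lines
through $0$, and $\widetilde X$ is $\C^m\times\HH$ or $\C^{m-1}\times\HH^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $b\in\widetilde B$ let $W_b$ be the kernel of $\zeta:V_\C\to T^{1,0}_p\widetilde X$ at any
point $p$ over $b$. Since $V$ acts freely, $W_b\cap\overline{W_b}=0$. So $W_b$ has
dimension $m$ or $m-1$, and the dimension is $m$ exactly when the fiber is a complex
submanifold.
\smallskip

\noindent[Step 1] Suppose that the dimension is always $m$. The fibers are then complex
tori, and they are the leaves of a holomorphic foliation. So $B$ is an elliptic curve and
$\pi$ is holomorphic. The map $\widetilde X\to\widetilde B=\C$ is a torsor under the
holomorphic vector bundle with fibers $V_\C/W_b$. Both the torsor and the bundle are
trivial over $\C$. This is case (E).
\smallskip

\noindent[Step 2] Otherwise $\zeta$ has rank $n$ on a dense open set. As the fields
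commute, one that vanishes at a point of this set vanishes near that point, and hence
everywhere. So on this set $W_b$ is a constant invariant subspace $W$. We show that the
rank is $n$ everywhere.

The determinant of $\zeta:E\to T^{1,0}$ vanishes on a $V$-invariant divisor, which is a
finite union of fibers of $\pi$. Put $\nu(v)=\pi_*J\hat v=2i\,\pi_*\zeta(v)$. This real
linear map kills $W+\overline W$. So it defines a map from the flat bundle $Q$ to $TB$,
which is invertible outside finitely many points. A flat plane bundle over a torus has
Euler number zero \cite{Mi}. Hence the indices of $\nu$ at these points add up to zero.

Let $b$ be such a point, and let $d\geq1$ be the order of $\det\zeta$ along its fiber.
Write $W_b=W\oplus\C e_0$, and choose a $V$-invariant $(1,0)$-field $u$ near the fiber and
transverse to it. Then
$$\zeta(e_0)=fu+\zeta(e'),$$
where $f$ and $e'$ are functions on $B$ near $b$ with values in $\C$ and
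$\overline{W_b}$, both vanishing at $b$. Up to a smooth unit, $f$ is $\det\zeta$. So $f$ has
winding number $d$ for the complex orientation of $T_bB$. Applying $2i\pi_*$ gives
$\nu(e_0)=2if\,\pi_*u+g\,\overline{\nu(e_0)}$ with $g(b)=0$. Therefore
$$\nu(e_0+\bar e_0)=2\operatorname{Re}(2if\,\pi_*u)+o(|f|).$$
At $b$ the vector $\pi_*u$ is non-zero and of type $(1,0)$, so this vector field has index
$d>0$. Since the indices add up to zero, there are no such points.
\smallskip

\noindent[Step 3] Now $\zeta^{-1}$ is a closed $E$-valued holomorphic $1$-form. A primitive
$D$ satisfies $D(v\cdot p)=D(p)+v$ for $v\in V$. The differences
$D(\gamma p)-\rho(\gamma)D(p)$ are constant and form a cocycle of $\Z^2$. By (H) we can
remove it by adding a constant to $D$. The fibers of $\im:E\to Q$ are the cosets of $V$,
which gives (\ref{tube}).

Thus $y$ is the developing map of an affine structure on $B$ with linear holonomy. The
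radial vector field descends to $B$ and expands area, so the holonomy cannot preserve
area. The developing map of an affine two-torus is a diffeomorphism onto the plane, a
half-plane or a quadrant, or it is the universal covering of the complement of a point
(\cite{NY}, \cite{B}). The plane is excluded because the holonomy fixes $0$. By (H), the
omitted point is $0$ and the boundary lines pass through $0$. Finally, a complex linear
splitting $E\cong\C^{m-1}\times Q_\C$ turns (\ref{tube}) into the stated products.
\end{proof}

Holomorphic families of tori of the kind in (E), with varying periods, go back to
Blanchard \cite{Bl}.

\section{Small deformations}

Let $X$ be translation invariant, and let $\Theta$ be its holomorphic tangent bundle.
Averaging over $T$ splits the Dolbeault complex $A^{0,*}(X,\Theta)$ into the invariant
forms and the forms of mean zero.

\begin{lemma}\label{acyclic}
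The complex of forms of mean zero is exact.
\end{lemma}

\begin{proof}
These forms define a complex of fine sheaves on $B$. So it suffices to prove exactness
over small discs $U\subset B$. Over $U$, the bundle $\Theta$ has an invariant holomorphic
frame in type (A). In type (E) it is an extension of two bundles with such frames. Hence
we may consider scalar forms.

We first find, for each non-zero $\xi$ in the dual lattice $\Delta^*$, a map
$w_\xi:U\to V_\C$ with
$$w_\xi(b)\in W_b,\qquad \xi(w_\xi)=1,$$
such that $w_\xi\circ\pi$ is holomorphic and the derivatives of $w_\xi$ grow at most
polynomially in $|\xi|$.

In type (E), take a holomorphic frame $w_1,\dots,w_m$ of $W_b$. We have
$W_b+\overline{W_b}=V_\C$. So, if $U$ is small, for every real $\xi$ there is a $j$ with
$|\xi(w_j)|\ge c|\xi|$ on $U$. Put $w_\xi=w_j/\xi(w_j)$.

In type (A), the real covectors vanishing on $W$ form the plane $Q^*$. Let
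$\chi_1,\chi_2$ be its weights, and let $V'\subset V_\C^*$ be the sum of the corresponding
generalized weight spaces. Suppose that $V'$ contained a non-zero element of $\Delta^*$.
Then it would contain an irreducible rational subrepresentation, whose weights form a
Galois orbit inside $\{\chi_1,\chi_2\}$. An orbit with one element takes values $\pm1$,
contrary to (H). An orbit with two elements gives $\chi_1\chi_2=\pm1$, contrary to
Theorem \ref{class}. So $V'\cap\Delta^*=0$. As $V'$ is defined over $\overline\Q$,
Liouville's inequality gives $\operatorname{dist}(\xi,V')\ge c|\xi|^{-N}$. Hence the norm of
$\xi|_W$ is at least $c'|\xi|^{-N}$, and we can take $w_\xi\in W$ constant.

Let $v_i$ be a basis of $V$, and let $w=\sum w^iv_i$ have holomorphic coefficients.
Cartan's formula gives, for a $(0,q)$-form $\alpha$,
$$\sum w^iL_{\hat v_i}\alpha=\iota(\zeta(w))\partial\alpha
+\bigl(\db\,\iota(\hat w^{0,1})+\iota(\hat w^{0,1})\db\bigr)\alpha .$$
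For $w=w_\xi$ the first term on the right vanishes. On the Fourier component $\alpha_\xi$
the left side is $2\pi i\,\alpha_\xi$. The components of a smooth form decrease rapidly, so
$$\alpha\longmapsto\frac1{2\pi i}\sum_{\xi\ne0}\iota(\hat w_\xi)\alpha_\xi$$
is a contracting homotopy.
\end{proof}

\begin{proposition}\label{open}
Every complex structure close enough to a translation invariant one is translation
invariant.
\end{proposition}

\begin{proof}
Choose an invariant Hermitian metric by averaging. The operator $\db^*$, the Green
operator ${\mathcal G}$ and the bracket preserve invariant forms. By Lemma \ref{acyclic},
harmonic forms are invariant. Kuranishi's theorem \cite{Ku} says that every nearby
complex structure is isomorphic to one defined by the small solution $\varphi$ of
$$\varphi=\eta+\tfrac12\db^*{\mathcal G}[\varphi,\varphi],$$
where $\eta\in A^{0,1}(X,\Theta)$ is small and harmonic. This solution is obtained by
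iteration from $\eta$, so it is invariant.
\end{proof}

\section{Functions on flat bundles}

In this section $X$ is any compact connected complex manifold of dimension $n$, with
fundamental group $\Gamma$. Let $H\subset{\rm GL}(N,\C)$ be a connected solvable algebraic
group, and let $\rho:\Gamma\to H$ have Zariski dense image. Let ${\mathcal P}_d$ be the space
of holomorphic functions $\phi(p,a)$ on $\widetilde X\times H$ which are polynomials of
degree at most $d$ in the entries of $a$, and which satisfy
$\phi(\gamma p,a\rho(\gamma)^{-1})=\phi(p,a)$.

\begin{lemma}\label{flat}
Suppose that $X$ has no non-zero closed holomorphic $1$-form. For each $d$, let
${\mathcal A}_d\subset{\mathcal P}_d$ be a subspace of dimension at least $\binom{d+n}{n}$. Then
there are $a\in H$ and $\phi_1,\dots,\phi_n\in\bigcup_d{\mathcal A}_d$ such that the functions
$\phi_i(\,\cdot\,,a)$ have independent differentials at some point of $\widetilde X$.
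\end{lemma}

\begin{proof}
Let $\overline H$ be a resolution of the projective closure of $H$ that is equivariant for
right multiplication. It is rational, hence simply connected. Put
$$P=\Gamma\backslash(\widetilde X\times H)\ \subset\
\overline P=\Gamma\backslash(\widetilde X\times\overline H).$$
Then $\overline P$ is compact and has fundamental group $\Gamma$. The hyperplane at
infinity defines a line bundle $L$ with ${\mathcal P}_d\subset H^0(\overline P,L^d)$. The form
$\omega=da\,a^{-1}$ takes values in the Lie algebra $\h$ of $H$. It is holomorphic on $P$
and meromorphic on $\overline P$.
\smallskip

\noindent[Step 1] Let $s$ be the maximal rank on $P$ of the functions in
$\bigcup{\mathcal A}_d$. We claim that $s\ge n$. Near a point where this rank is attained,
all the functions depend on $s$ coordinates only. A non-zero section of $L^d$ vanishes at
this point to order at most $Cd$, for some integer $C$. Indeed, its divisor has volume
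proportional to $d$ for a Gauduchon metric, and Lelong's inequality bounds the
multiplicity by the volume. Hence $\binom{d+n}{n}\le\binom{Cd+s}{s}$ for all $d$, and the
claim follows.
\smallskip

\noindent[Step 2] Take an algebraic reduction \cite{U}. This consists of a smooth
modification $P'\to\overline P$ and a surjection $r:P'\to Y$ with connected fibers, where $Y$
is smooth and projective and all meromorphic functions on $P'$ come from $Y$. A closed
holomorphic $1$-form on $P'$ descends to $\overline P$, and then to $X$. So there is no
non-zero one, and in particular $b_1(Y)=0$.

The subspace $\kk=\omega(\ker dr)$ of $\h$ defines a meromorphic map from $P'$ to a
Grassmannian, and this map factors through $Y$. After a further modification we can
choose dense Zariski open sets $P^\circ\subset P'$ and $Y^\circ\subset Y$ with the following
properties. The set $P^\circ$ is identified with a subset of $P$, and its complement is a
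normal crossing divisor. The map $r:P^\circ\to Y^\circ$ is a smooth fiber bundle with
connected fibers. Finally, $\kk$ is constant along each of these fibers.

Fix a fiber $Z$. The image $\Gamma_0$ of $\pi_1(Z)$ is a normal subgroup of $\Gamma$. The form
$\omega$ maps every tangent space of $Z$ onto $\kk$. So $\kk$ is a subalgebra, by the
Maurer--Cartan equation. Let $K$ be the corresponding connected Lie subgroup. On a
connected component of the lift of $Z$ to $\widetilde X\times H$, the coordinate $a$ stays in
one coset $Ka_0$. Therefore
\begin{equation}\label{hol}
\rho(\Gamma_0)\subset a_0^{-1}Ka_0.
\end{equation}

\noindent[Step 3] We show that $\kk=\h$. A class in $H^1(P^\circ,\C)$ that vanishes on $Z$ comes
from $Y^\circ$. Since $Y$ is projective and $b_1(Y)=0$, such a class is represented by a form
\begin{equation}\label{log}
\textstyle\sum c_i\,d\log f_i,
\end{equation}
where the $f_i$ are meromorphic on $P'$ and invertible on $P^\circ$.

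Apply this to a homomorphism $\Gamma/\Gamma_0\to\C$. The form (\ref{log}) then has no
residues, so it is holomorphic on $P'$ and vanishes. Thus $\Gamma/\Gamma_0$ has finite
abelianization. It follows that $\rho(\Gamma_0)$ is Zariski dense. Otherwise the quotient of
$H$ by its closure would map onto $\C$ or $\C^*$, and $\Gamma/\Gamma_0$ would have infinite
image there. By (\ref{hol}), $K$ is Zariski dense. Hence $\kk\supset[\h,\h]$
\cite[Corollary 7.9]{Bo}.

Let $\ell\in\h^*$ vanish on $\kk$. We can write
$$\ell(\omega)=du+\textstyle\sum b_j\,d\log\psi_j ,$$
where $u$ is an additive character of $H$, the $\psi_j$ are non-trivial multiplicative
characters, and the $b_j$ are linearly independent over $\Q$. Each $\psi_j$ is a
meromorphic section of a flat line bundle on $P'$. The form $\ell(\omega)$ vanishes on $Z$,
so it is cohomologous to a form (\ref{log}). Comparing residues gives
$\sum b_j\dv\psi_j=\sum c_i\dv f_i$. By the independence of the $b_j$, each $\dv\psi_j$ is a
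rational combination of the $\dv f_i$. So some positive power $\psi_j^e$ has the divisor of a
meromorphic function $f$. Then $d\log(\psi_j^e/f)$ is closed and holomorphic, hence zero.
Thus $\psi_j^e\circ\rho=1$, which contradicts Zariski density. So there are no $\psi_j$. Now
$u\circ\rho$ vanishes on $\Gamma_0$, whence $u=0$ and $\ell=0$.
\smallskip

\noindent[Step 4] By Step 3, $TP=\ker\omega+\ker dr$ on $P^\circ$. The functions in
$\bigcup{\mathcal A}_d$ are constant on the fibers of $r$. So their rank on $\ker\omega$ equals their
rank on $TP$, which is at least $n$ at a general point. Since $\ker\omega$ is tangent to the
slices $\widetilde X\times\{a\}$, the lemma follows.
\end{proof}

\section{Limits of translation invariant complex structures}

We return to the manifold $M$ of Section 2. Let $J_k\to J$, and suppose that each
$X_k=(M,J_k)$ is translation invariant, with vector fields $\zeta_k$. Put $X=(M,J)$. We pass
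to subsequences without further mention.

\begin{lemma}\label{orbits}
If $\|\zeta_k\|$ is bounded, then the actions of $V$ converge to an action which makes $X$
translation invariant.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, the $\zeta_k$ converge. The limit fields could a priori be incomplete,
so we bound the orbits.

Fix a Riemannian metric on $M$ and lift it to $\widehat M$. Choose Euclidean norms $|\cdot|_p$ on
$V$ that depend smoothly and equivariantly on $p\in\widehat M$, and for which $\Delta$ has
covolume one. This is possible because the monodromy has determinant $\pm1$. By
compactness of $M$, there is a constant $C$ with the following properties. The $k$-th
vector field $\hat v$ has length at most $C|v|_p$ at $p$. The norms at two points at distance
at most $1$ differ by a factor at most $C$. Non-zero elements of $\Delta$ have norm at least
$1/C$.

Hence there is an $\varepsilon>0$, independent of $k$ and $p$, such that the ball
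$\{|v|_p\le\varepsilon\}$ embeds in $T$ and moves $p$ by at most $1$. This ball has a fixed Haar
measure $\delta>0$, and $T$ has measure one. So an orbit of $T$ contains at most $1/\delta$ points
at mutual distance greater than $2$. Since orbits are connected, their diameters in
$\widehat M$ are uniformly bounded. The flows therefore converge for all times. Their
relations with each other and with $\Gamma$ pass to the limit.
\end{proof}

\begin{proposition}\label{bounded}
The sequence $\|\zeta_k\|$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\|\zeta_k\|\to\infty$. By Lemma \ref{compact}, $\zeta_k/\|\zeta_k\|$ converges to a
holomorphic $\zeta_\infty\neq0$. In each of the four cases below we show that $\zeta_\infty$ vanishes
on an open set, which is a contradiction.

We first make an observation. Suppose that $X$ has a closed holomorphic $1$-form
$\beta\ne0$. Since $b_1(M)=2$, its periods form a lattice isomorphic to $\Gamma/\Delta$. So a
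primitive $x:\widehat X\to\C$ of $\beta$ is proper. It is equivariantly homotopic to the
projection $\R^2\times T\to\R^2$, followed by a linear isomorphism. Hence every regular fiber
of $x$ is homologous to $\pm T$, and has a component $F$ that maps to $T$ with non-zero
degree. For such an $F$,
\begin{equation}\label{inj}
\textstyle\bigwedge^*V_\C^*=H^*(\widehat M,\C)\longrightarrow H^*(F,\C)\quad\text{is injective.}
\end{equation}

\noindent[Case 1] {\em The $X_k$ are of elliptic type.}
Normalize the holomorphic $1$-forms coming from the elliptic curves, so that they
converge to a closed holomorphic form $\beta\ne0$. A component $F$ of a regular fiber of $x$
is then a smooth limit of fibers $F_k$ of $\widehat X_k\to\C$, which are complex tori. By
Lemma \ref{compact}, suitable bases $\theta^k_1,\dots,\theta^k_m$ of the holomorphic $1$-forms on
$F_k$ converge to linearly independent closed holomorphic forms $\theta_j$ on $F$. As $F$ is
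diffeomorphic to a torus, $\theta_1\wedge\dots\wedge\theta_m$ has a non-zero cohomology class.

The field $\zeta_k(v)$ is tangent to $F_k$, and $\theta_j^k(\zeta_k(v))$ is the value of the class of
$\theta^k_j$ on $v$. This value is bounded. So $\zeta_\infty$ is tangent to $F$ and is annihilated by
all the $\theta_j$. Thus $\zeta_\infty$ vanishes on every regular fiber.
\smallskip

In the remaining cases the $X_k$ are of affine type, with maps
$D_k:\widetilde X_k\to V_\C/W_k$. We may assume that $W_k$ converges to an invariant subspace
$W$, which is allowed to meet $\overline W$. We identify all the $V_\C/W_k$ with a fixed
complement of $W$, with linear coordinates $z_0,\dots,z_m$, and we write $z_j^k=z_j\circ D_k$.
The forms $dz_j^k$ descend to $\widehat M$. Their classes $c^k_j\in V_\C^*$ converge to linearly
independent covectors $c_j$, and
\begin{equation}\label{pair}
dz_j^k(\zeta_k(v))=c_j^k(v).
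\end{equation}

\noindent[Case 2] {\em $X$ has no non-zero closed holomorphic $1$-form.}
Replace $\Z^2$ by a subgroup of finite index, so that the Zariski closure $H$ of
$\rho(\Gamma)$ in the affine group of $V_\C$ is connected. The hypothesis is preserved. Indeed,
the deck group acts trivially on the first cohomology of the covering, and hence on its
closed holomorphic $1$-forms.

The group $H$ is solvable, contains all translations $\tau_v$, and acts on $V_\C/W_k$. To a
polynomial $f$ of degree at most $d$ on $V_\C/W_k$ we associate the function
$$\phi(p,a)=f(a\cdot D_k(p)).$$
Since $D_k$ is open, these functions form a space of dimension $\binom{d+n}{n}$. They are
equivariant holomorphic maps from $\widetilde X_k$ to the fixed finite-dimensional space of
polynomials of degree at most $d$ on $H$. By Lemma \ref{compact} and a diagonal argument,
these spaces converge to subspaces ${\mathcal A}_d\subset{\mathcal P}_d$ of the same dimensions.

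For each such $\phi$ we have
$$\zeta_k(v)\,\phi(p,a)=\frac{d}{dt}\Big|_{t=0}\phi(p,a\tau_{tv}).$$
The right side stays bounded along a convergent sequence of functions $\phi$. Hence
$\zeta_\infty$ annihilates $\phi(\,\cdot\,,a)$ for all $\phi\in\bigcup{\mathcal A}_d$ and all $a$. By Lemma
\ref{flat}, $\zeta_\infty$ vanishes on an open set.
\smallskip

\noindent[Case 3] {\em $\|D_k\|$ is bounded.}
Then $D_k$ converges to a holomorphic map $D$. The Jacobian form of $D$ on $\widehat X$ has the
class $c_0\wedge\dots\wedge c_m\ne0$, so $D$ has rank $n$ on an open set. By (\ref{pair}),
$dD(\zeta_\infty)=0$.
\smallskip

\noindent[Case 4] {\em $R_k=\|D_k\|\to\infty$, and $X$ has a closed holomorphic $1$-form
$\beta\neq0$.}
The maps $D_k/R_k$ converge to a non-zero holomorphic map $(s_0,\dots,s_m)$ on $\widehat X$,
which is equivariant for the linear action. By (H) it is not constant. We may assume
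that $s_0$ is not constant.

Choose $F$ as in (\ref{inj}), and a neighborhood $U$ of $F$ which $x$ fibers smoothly over a
disc. On $U$ the $s_j$ are functions of $x$, because the fibers are compact. We can choose
$F$ and $U$ so that $s_0'=ds_0/dx$ has no zero on the closure of $U$. Let $u$ be a $(1,0)$-field
on $U$ transverse to the fibers, and let $u_k\to u$ be $(1,0)$-fields for $J_k$. For
$j=1,\dots,m$ write
$$dz_j^k=g_j^k\,dz_0^k+\theta_j^k,\qquad\theta_j^k(u_k)=0 .$$
Then $g_j^k\to g_j=s_j'/s_0'$ and $\theta_j^k=o(R_k)$. We will show that the $\theta_j^k$ converge.

The forms $dz_i^k\wedge dz_j^k$ are the components of an equivariant holomorphic $2$-form
$\Phi_k$ on $\widetilde X_k$. Put $R_k'=\max(R_k,\|\Phi_k\|)$. We may assume that
$\Phi_k/R'_k\to\Phi$ and $R_k/R_k'\to\kappa\in[0,1]$. Contracting
$dz_0^k\wedge dz_j^k=dz_0^k\wedge\theta_j^k$ with $u_k$ shows that $(R_k/R_k')\theta_j^k$ converges on
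$U$ to a form $\theta_j$, and that
$$\Phi_{0j}=ds_0\wedge\theta_j,\qquad
\Phi_{ij}=ds_0\wedge(g_i\theta_j-g_j\theta_i)\quad(i,j\geq1).$$
For the second formula we used $\theta_i^k\wedge\theta_j^k=o(R_k)\,O(R_k'/R_k)=o(R_k')$. Since
$\Phi_{0j}$ is closed and holomorphic, so is the restriction of $\theta_j$ to each fiber in $U$.

We compute the periods of this restriction. Let $\gamma$ be a loop in a fiber, based at $p$,
and let $\Sigma$ be a small disc through $p$ transverse to the fiber. The foliations
$dz_0^k=0$ converge to the fibration of $U$. So $\gamma$ is a limit of paths $\gamma_k$, contained in
leaves, from $p$ to points $p_k\in\Sigma$. Close $\gamma_k$ by a short path $\delta_k$ in $\Sigma$. Since
$dz_0^k$ vanishes along $\gamma_k$, we have $\int_{\delta_k}dz_0^k=c_0^k(\gamma)$. On $\Sigma$, the function
$z_j^k/R_k$, written in the coordinate $z_0^k/R_k$, converges in $C^1$ to $s_j$ written in the
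coordinate $s_0$. Hence $\int_{\delta_k}dz_j^k\to g_j(p)c_0(\gamma)$. Therefore
$$\int_{\gamma_k}\theta_j^k=c_j^k(\gamma)-\int_{\delta_k}dz_j^k\ \longrightarrow\
c_j(\gamma)-g_j(p)c_0(\gamma).$$
So on each fiber the class of $\theta_j$ is $\kappa(c_j-g_jc_0)$.

If $\kappa=0$, then the $\theta_j$ vanish on all fibers in $U$, and so $\Phi=0$. But $\kappa=0$ also
forces $R_k'=\|\Phi_k\|$ for large $k$, and then $\|\Phi\|=1$. Thus $\kappa>0$. The covectors
$c_j-g_jc_0$ are linearly independent. By (\ref{inj}), $\theta_1\wedge\dots\wedge\theta_m$ is not zero on
$F$. Hence $ds_0,\theta_1,\dots,\theta_m$ are independent on an open subset of $U$. By (\ref{pair}),
$dz_0^k(\zeta_k(v))$ and $\theta_j^k(\zeta_k(v))$ are bounded. So these $n$ forms annihilate $\zeta_\infty$.
\end{proof}

Propositions \ref{open} and \ref{bounded}, together with Lemma \ref{orbits}, give the
following.

\begin{theorem}\label{clopen}
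Under the assumption {\rm (H)}, the translation invariant complex structures form an open
and closed subset of ${\mathcal C}(M)$. In particular, every deformation in the large of such
a structure is one of the manifolds of Theorem \ref{class}.
\end{theorem}

\section{Deformations in the large of complex solvmanifolds}

Bounded holomorphic functions on $\K$ are constant. Indeed, let $z\in\C^2\setminus\R^2$, and let
$u\in\R^2$ be not parallel to $\im z$. The line $z+\C u$ misses $\R^2$ and lifts to $\K$, and there
are two independent directions $u$ of this kind. So a translation invariant $X$ is of type
(A2) exactly when $\widetilde X$ has a non-constant bounded holomorphic function.

\begin{lemma}\label{convex}
The structures of type {\rm (A2)} form an open and closed subset of ${\mathcal C}(M)$.
\end{lemma}

\begin{proof}
Let $X_k\to X$ with $X_k$ of type (A2). The monodromy preserves the orientation of $Q$, so
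it preserves each boundary line of the image of $y_k$. Such a line gives a holomorphic map
$f_k:\widetilde X_k\to\HH$ with $\im f_k\circ\gamma=\chi(\gamma)\im f_k$, where $\chi\neq1$ is a positive weight.
We may assume that $\chi$ is independent of $k$, and that $f_k(p_0)=i$ at a base point. A
subsequence converges to a holomorphic map $f:\widetilde X\to\HH$ with
$\im f(\gamma p_0)=\chi(\gamma)$. This map is not constant. By Theorem \ref{clopen}, $X$ is of type (A2).

Now let $X$ be of type (A2), and let $X_k\to X$ be any sequence. For large $k$ the $X_k$ are
translation invariant. Along a subsequence, $\zeta_k$ converges to the vector fields of an
action on $\widetilde X$. That action is again of type (A2), by the criterion above. So the $X_k$
are of affine type, $W_k\to W$, and $dD_k\to dD$. If $\|D_k\|$ were unbounded, then
$D_k/\|D_k\|$ would converge to a non-zero invariant constant, contrary to (H). Hence
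$D_k\to D$.

For a structure of affine type, lift the direction of $y$ to the universal covering $\R$ of
the circle of rays in $Q$. Each $\gamma\in\Z^2$ then acts on $\R$, with a translation number
$t(\gamma)$. The homomorphism $t$ vanishes exactly when the lifted direction is bounded, that
is, in type (A2). Modulo $2\pi$, the number $t(\gamma)$ is $\pm\arg\chi(\gamma)$ for a weight $\chi$, so it lies
in a fixed discrete set. Translation numbers are continuous. Hence $t_k=t=0$ for large $k$.
\end{proof}

Let $G=\C\ltimes_A\C^m$, with the product $(\mu,c)(b,v)=(\mu+b,\,c+e^{\mu A}v)$ and with $A$
invertible. Let $\Gamma$ be a lattice of $G$, and put $X_0=\Gamma\backslash G$. By Mostow's theorem
\cite[Chapter III]{Ra}, $\Gamma$ meets the nilradical $V=\C^m$ in a lattice $\Delta$ and projects onto a
lattice $\Lambda\subset\C$. The weights are the characters $\mu\mapsto e^{\alpha\mu}$ and their conjugates, where
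$\alpha$ is an eigenvalue of $A$. None of them is unitary on $\Lambda$, so (H) holds. Every
left-invariant complex structure on $\Gamma\backslash G$ is translation invariant. The structure of
$X_0$ itself is of elliptic type, and its subspace $W_b=W_0$ is constant.

The next example extends the deformation of Theorem 1 to all these manifolds.

\begin{example}\label{ex}
Choose an invariant hyperplane $W\subset W_0$. Let $e_0$ span $W_0/W$, and let $\chi$ be its weight.
Choose a real linear map $\lambda:\C\to\C$ with $e^{\lambda}=\chi$ on $\Lambda$. We have
$\operatorname{Re}\lambda\ne0$, and we may add to $\lambda$ any element of ${\rm Hom}(\Lambda,2\pi i\Z)$. So we can take
$\lambda$ to be an orientation preserving isomorphism.

First deform the complex structure of the base $\C/\Lambda$ until $\lambda$ becomes holomorphic,
keeping that of $V$ fixed. Call the result $J_0$. Next, for $t\in\C^*$, put
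\begin{equation}\label{kod}
D_t(b,v)=v+t^{-1}e^{\lambda(b)}e_0\ \in\ E=V_\C/W .
\end{equation}
This map is $\rho$-equivariant. It is a local diffeomorphism, because $E=V\oplus\C e_0$ over $\R$.
So it defines a complex structure $J_t$ on $M$, which is of type (A1). Let $\ell$ be a linear form
on $E$ with $\ell(e_0)=1$. Then
$$\bigl(v\bmod W_0,\ e^{\lambda(b)}+t\,\ell(v)\bigr)$$
gives local holomorphic coordinates for $J_t$, also when $t=0$. Thus $J_t\to J_0$, and every $J_t$
is a deformation in the large of $X_0$.
\end{example}

\begin{theorem}\label{main}
Let $X_0=\Gamma\backslash(\C\ltimes_A\C^m)$ with $A$ invertible. Every deformation in the large $X$ of $X_0$
is translation invariant, and it is one of the following:
\begin{enumerate}
\item a holomorphic family of complex tori over an elliptic curve, with
$\widetilde X\cong\C^{m+1}$;
\item a manifold of affine type, with $\widetilde X\cong\C^{m-1}\times\K$.
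\end{enumerate}
Both cases occur for every $X_0$.

If $A$ is diagonalizable, then in case {\rm (1)} the period map has the form
$W_b=e^{bN}W'$, with a fixed subspace $W'$ and a diagonalizable $N$ that commutes with the
monodromy. If $m=2$, then in case {\rm (2)} the manifold $X$ is given by {\rm (\ref{kod})} for some
$W$, $e_0$ and $\lambda$.
\end{theorem}

\begin{proof}
The first two assertions follow from Theorems \ref{class} and \ref{clopen}, Lemma
\ref{convex} and Example \ref{ex}.

Suppose that $A$ is diagonalizable and that $X$ is of elliptic type. The real first Chern
class of $X$ vanishes, since that of $X_0$ does. By (H) and the Leray spectral sequence,
$\pi^*$ is injective on $H^2(B,\R)$. So the subbundle $\{W_b\}$ of the flat bundle $V_\C$ has degree
zero. The latter is a direct sum of flat line bundles. Hence the subbundle is a direct sum
of constant subspaces of the holomorphic isotypic components of $V_\C$. A holomorphic
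isomorphism between two flat line bundles on $B$ is multiplication by a function
$ce^{\alpha b}$. This gives $W_b=e^{bN}W'$.

Suppose that $m=2$ and that $X$ is of affine type. Since $G$ is unimodular, $A$ has
eigenvalues $\pm\alpha$. Let $V_\pm$ be the eigenspaces. The weights of $V_+$ and of $V_-$ have
different moduli. So we may assume that the invariant line $W$ lies in $V_-\otimes\C$, and then
$Q\cong V_+$. Choose a non-real weight vector $e_0\in V_+\otimes\C$, with weight $\chi$. The map
$c\mapsto\im(ce_0)$ identifies $\C$ with $Q$, and the monodromy becomes multiplication by $\chi$.
Thus $\log y$ identifies $\widetilde B$ with $\C$, and $\Z^2$ acts there by translations, through a
logarithm $\lambda$ of $\chi$. Now (\ref{tube}) gives (\ref{kod}) with $t=1$.
\end{proof}

\begin{remark}
Consider deformations through chains of holomorphic families. Those of a complex torus are
tori \cite{C}. Those of a compact quotient of the three-dimensional complex Heisenberg group
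are nilmanifolds with left-invariant complex structure \cite{R1}, and these are covered by
$\C^3$ \cite{HRSTW}. So Theorem \ref{main} completes the picture in dimension three. Every
such deformation of a three-dimensional complex solvmanifold is covered by $\C^3$ or by
$\C\times\K$, and the second covering can occur only in the non-nilpotent type.
\end{remark}

The same results also determine the components of type (A2) when the weights are distinct.

\begin{theorem}\label{rigid}
Suppose that the monodromy of $M$ satisfies {\rm (H)} and has $2m$ distinct weights. If
$X=(M,J)$ is of type {\rm (A2)}, then every deformation in the large of $X$ is biholomorphic to
$X$.
\end{theorem}

\begin{proof}
By Lemma \ref{convex}, all these deformations are of type (A2). There are only finitely many
invariant subspaces $W$, and each plane $Q$ has exactly two invariant lines. The image of $y$
is not a half-plane, since $\Z^2$ would act freely and properly on an invariant ray in its
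interior. So the image is one of four quadrants. By (\ref{tube}), the subspace and the quadrant
determine the manifold. The proof of Lemma \ref{convex} shows that, along a subsequence of any
convergent sequence, these data converge to data of the limit. So the biholomorphism class is
locally constant.
\end{proof}

\begin{remark}
Theorem \ref{rigid} applies to products of two Inoue surfaces of type $S^0$. It also applies to
the Oeljeklaus--Toma manifolds \cite{OT} of simple type whose number field has two real places.
For the latter, rigidity under small deformations was proved by Angella, Parton and Vuletescu
\cite{APV}.
\end{remark}

\end{document}
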